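# The minimax rate of Pauli-sparse state tomography in Schatten norms: a phase transition at s = 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Kim, Wang, Yuan and Zhou studied the estimation of a density matrix that is sparse in the Pauli basis. They conjectured that their thresholding rate is minimax in every Schatten $s$-norm. We settle this conjecture. Under a sample-size condition that is necessary up to logarithms, it is true for $1\le s\le2$, which includes the nuclear norm. It is false by a polynomial factor for every $2<s<\infty$. In the sparse regime the error grows with the effective sparsity $k$ like $k^{\max(1/2,\,1-2/s)}$, rather than $k^{\max(1/2,\,1-1/s)}$. We find the rate up to constants for $s\ne4$ in that regime, and up to one logarithm for all $s$ and all sparsity levels. In the spectral norm, thresholding is polynomially suboptimal once $k$ is polynomially larger than the square root of the dimension.

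## 1. The problem and previous results

Let $d=2^b$, and let $\mathcal P$ be the set of the $p=d^2-1$ non-identity Pauli matrices on $b$ qubits. For $v\in\mathbb R^{\mathcal P}$ put $W(v)=\sum_P v_PP$. Every density matrix can be written
$$\rho=(I+W(\beta))/d,\qquad \beta_P=\operatorname{tr}(\rho P).$$
Independently for each $P$, we observe the average $N_P$ of $n$ independent $\pm1$ variables with mean $\beta_P$. For $0\le q<1$, let $\Theta$ be the set of density matrices with $\sum_P|\beta_P|^q\le R$, where $0^0=0$. This is the model of [1], with $R=\pi_n(d)$.

We write $|v|_s$ for vector norms, $\|H\|_s$ for Schatten norms, and $\|H\|_{(s)}=d^{-1/s}\|H\|_s$. The last quantity is nondecreasing in $s$. The normalized minimax risk is
$$\mathfrak r_s=d^{1-1/s}\inf_{\hat\rho}\sup_{\rho\in\Theta}\big(\mathbb E\|\hat\rho-\rho\|_s^2\big)^{1/2}.$$
Estimators may be arbitrary Hermitian matrices. Projecting onto density matrices costs at most a factor 2. Put
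$$L=\log d,\quad \sigma=n^{-1/2},\quad \lambda=\sigma\sqrt L,\quad k=R\lambda^{-q},\quad k_0=R\sigma^{-q}=kL^{q/2},\quad \ell=\log(ek_0).$$
For $q=0$, $k=k_0=R$ bounds the number of nonzero coefficients. Throughout, $d$ is sufficiently large and $1\le k\le d^2$.

**Previous results.** To my knowledge, the best bounds for this class are those of Cai, Kim, Wang, Yuan and Zhou [1]. They show that thresholding gives
$$\mathfrak r_s\lesssim \lambda\,k^{\max(1/2,\;1-1/s)}.\tag{1}$$
They state matching lower bounds for $s=2$ when $R\lesssim d^{2-\varepsilon}n^{-q}$, and for $s=\infty$ when $k\lesssim d^{1/2-\varepsilon}$. After their Proposition 3 they conjecture that (1) is optimal for all $s$, and they single out the nuclear norm as a difficult case.

Rates in all Schatten norms are known for *low-rank* states [2–4]. At full rank they correspond to the endpoint $k=d^2$ of Theorem 2 below. The recent papers [5, 6] concern states that are sparse in a product basis of the Hilbert space, which is a different class. A commutative analogue of the case $s=\infty$ is studied in [7].

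## 2. New results

The lower bounds in the first two theorems assume, for a large absolute constant $C_0$, that
$$n\ge C_0\,kL^2.\tag{S}$$
The upper bounds do not need (S). All of them are attained by one estimator, which depends on $q$ but not on $R$ or $s$. Define
$$\Psi_s=\sigma\,k_0^{1-2/s}(L\ell)^{1/s}.$$

**Theorem 1 (sharp rates).** Assume (S) and fix $0<\varepsilon<1/2$. The constants, and the required size of $d$, depend only on $s,q,\varepsilon$.

1. If $1\le s<4$ and $k\le d^{2-\varepsilon}$, then $\mathfrak r_s\asymp\lambda\sqrt k$.
2. Let $4<s<\infty$ and $k\le\sqrt d$. If $qs\ge4$, assume also $k\ge L$. Then $\mathfrak r_s\asymp\lambda\sqrt k+\Psi_s$.
3. If $k\le\sqrt d$, then $\lambda\sqrt k+\Psi_4\lesssim\mathfrak r_4\lesssim\lambda\sqrt k+\ell^{1/4}\Psi_4$.
4. If $k\le d^{1/2-\varepsilon}$, then $\mathfrak r_\infty\asymp\lambda k$.

The rates at $s=2$ and $s=\infty$ are those of [1]. The lower bound for $s<2$ and the rates for $2<s<\infty$ are new. Thus, under (S), the conjecture holds for $s\le2$. It fails by a power of $d$ for each $2<s<\infty$, for example when $q=0$, $k=d^{1/3}$ and $n=d$.

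**Theorem 2 (all sparsity levels).** Assume (S), and let $\Gamma=\min\{\sqrt k,\ d^{1/4},\ d/\sqrt k\}$. For all $1\le k\le d^2$ and $1\le s\le\infty$, with absolute constants,
$$\sqrt{k/n}\;\Gamma^{(1-4/s)_+}\ \lesssim\ \mathfrak r_s\ \lesssim\ L\sqrt{k/n}\;\Gamma^{(1-4/s)_+}.$$

In particular, up to a factor $L$, the spectral rate is
$$\mathfrak r_\infty\approx n^{-1/2}\min\{k,\ k^{1/2}d^{1/4},\ d\}.$$
At $k=d$ this is $d^{3/4}/\sqrt n$, whereas (1) gives $d\sqrt{L/n}$.

**Theorem 3 (small samples).** Let $q=0$, $n\le k\le d$ and $\nu=\sqrt{k/n}$. For all $1\le s\le\infty$, up to a factor $L^{C}$ with $C$ absolute,
$$\mathfrak r_s\approx \nu^{1-1/s}\min\{(k/\nu)^{1/2},(d/\nu)^{1/4}\}^{(1-4/s)_+}.$$

So (S) is necessary up to logarithms. The lower bounds in [1] also need such a condition, because their proofs do not verify that the test matrices are positive semidefinite. For $q=0$, $k=d^{1/3}$ and $n=d^{1/6}$, they would give $\mathfrak r_2\gtrsim d^{1/12}$ and $\mathfrak r_\infty\gtrsim d^{1/4}$. The true orders, up to logarithms, are $d^{1/24}$ and $d^{5/24}$.

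The improvements require a new estimator.

**Proposition 4.** If $\lambda\le1$ and $k\le d$, the hard and soft thresholding estimators of [1] have normalized worst-case risk $\gtrsim\lambda k^{1-1/s}$.

A factor of at most $\ell^{1/4}$ remains open at $s=4$ in Theorem 1. I make no claim that the new estimator is computationally efficient.

**Method and credit.** We test the error against normalized projectors and chain their Pauli coefficient vectors in the sup norm. Coarse links are controlled by the data and fine links by sparsity. For projectors of rank $d/D$, balancing the two gives a factor $D^{1/4}$. This produces the transition at $s=4$.

The covering lemma uses the matrix multiplicative weights argument of [8, 9], a noncommutative relative of Chang's lemma. Obtaining covers from mistake bounds follows [10]. The estimator is in the spirit of the Dantzig selector [11]. The choice of thresholds in Lemma 7 is inspired by sparse linear functional estimation [12].

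## 3. Standard tools

We have $\|W(v)\|_{(2)}=|v|_2$ and $\|W(v)\|_\infty\le|v|_1$. By Hölder's inequality, $\log\|H\|_{(s)}$ is convex in $1/s$. In particular,
$$\|H\|_{(2)}^3\le\|H\|_{(1)}\|H\|_{(4)}^2.\tag{2}$$

Let $z=N-\beta$. Hoeffding's lemma gives $\mathbb Ee^{tz_P}\le e^{t^2\sigma^2/2}$.

We use two matrix tail bounds [13] for a vector $\zeta$ with independent centered coordinates. If $\zeta$ has $m$ nonzero coordinates, each with $\mathbb Ee^{t\zeta_P}\le e^{t^2a^2/2}$, then
$$\Pr(\|W(\zeta)\|_\infty\ge t)\le2d\,e^{-t^2/(2ma^2)}.\tag{3}$$
If $|\zeta_P|\le a$ and $\sum_P\operatorname{Var}\zeta_P\le V$, then
$$\Pr(\|W(\zeta)\|_\infty\ge t)\le2d\,e^{-t^2/(2V+2at/3)}.\tag{4}$$

Let $Q_a$ be the law of $N_P$ when $\beta_P=a$. Direct calculation gives
$$\mathrm{KL}(Q_a\|Q_0)\le na^2,\qquad \chi^2\big((1-\pi)Q_0+\pi Q_a\,\|\,Q_0\big)=\pi^2\big((1+a^2)^n-1\big).\tag{5}$$

We use Fano's inequality in the following form. If $M$ laws are each within KL divergence $\kappa$ of one reference law, then any test identifies a uniformly chosen one with probability at most $(\kappa+\log2)/\log M$.

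For a projector $\Pi$ of rank $r=d/D$, define $x(\Pi)_P=\operatorname{tr}(\Pi P)/r$. Then
$$W(x(\Pi))=D\Pi-I,\quad |x(\Pi)|_\infty\le1,\quad|x(\Pi)|_2^2=D-1,\quad \langle x(\Pi),v\rangle=\operatorname{tr}(\Pi W(v))/r.\tag{6}$$

## 4. The estimator

Let $D$ range over $\{1,2,4,\dots,d\}$, and put $\ell_D=\log(eD)$. Let $\mathcal X_D$ be the set of vectors $x(\Pi)$ with $\operatorname{rank}\Pi=d/D$. Write $\phi_\tau(t)=\operatorname{sign}(t)(|t|-\tau)_+$.

**Lemma 5 (chaining).** There are finite sets $V_{D,j}\subset\mathbb R^{\mathcal P}$, $j\ge1$, with the following properties.

- $\log|V_{D,j}|\le30\cdot4^jL\ell_D$.
- Every $v\in V_{D,j}$ satisfies $|v|_2\le\sqrt D$ and $|v|_\infty\le2^{1-j}$.
- For every $x\in\mathcal X_D$ there are $v^j\in V_{D,j}$ with $|x-\sum_{j=1}^{2b}v^j|_\infty\le d^{-2}$.

*Proof.* We first cover $\mathcal X_D$ in the sup norm at scale $\eta$. Fix $X=\Pi/r$ with $r=d/D$. Start from $H_0=0$, and put $Z_t=\operatorname{tr}e^{H_t}$ and $\omega_t=e^{H_t}/Z_t$. If some $S_t\in\pm\mathcal P$ has $\operatorname{tr}(S_t(X-\omega_t))>\eta$, set $H_{t+1}=H_t+\eta S_t$. Otherwise stop.

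The Golden–Thompson inequality and Hoeffding's lemma give
$$\log Z_{t+1}\le\log Z_t+\log\operatorname{tr}(\omega_te^{\eta S_t})\le\log Z_t+\eta\operatorname{tr}(\omega_tS_t)+\eta^2/2.$$
Jensen's inequality, applied in an orthonormal basis of the range of $\Pi$, gives $\log Z_t\ge\log r+\operatorname{tr}(XH_t)$. Since $Z_0=d$, these inequalities imply $t\eta^2/2\le\log D$.

So the process stops within $2\eta^{-2}\log D$ steps. At that point the Pauli coefficients of $\omega_t$ are within $\eta$ of those of $X$. The final state is determined by the word $S_0S_1\cdots$, and $2p+1\le d^3$. We obtain an $\eta$-cover of log-cardinality at most $6L\eta^{-2}\log D$.

Given $x\in\mathcal X_D$, take $y^j$ in the $2^{-j-1}$-cover with $|y^j-x|_\infty\le2^{-j-1}$. Put $x^j=\phi_{2^{-j-1}}(y^j)$ coordinatewise, and $x^0=0$. Each $x^j_P$ lies between $0$ and $x_P$, and within $2^{-j}$ of $x_P$. Hence $v^j=x^j-x^{j-1}$ satisfies $|v^j_P|\le\min(|x_P|,2^{1-j})$.

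Let $V_{D,j}$ be the set of all vectors $v^j$ obtained in this way. Its log-cardinality is at most $(24+6)4^jL\log D$. ∎

For $\theta\in[-1,1]$, let $m_\tau(\theta)$ be the mean of $\phi_\tau(Y-\theta)$ when $Y\sim Q_\theta$. For a vector $\theta$, define
$$\xi^\tau_P(\theta)=\phi_\tau(N_P-\theta_P)-m_\tau(\theta_P).$$

**Lemma 6.** (a) For all $\theta,\theta'\in[-1,1]^{\mathcal P}$ and all data,
$$\big|(\theta'_P-\theta_P)-(\xi^\tau_P(\theta)-\xi^\tau_P(\theta'))\big|\le2\min(|\theta'_P-\theta_P|,2\tau).$$
(b) For fixed $v$, $\tau\ge\sigma$ and $t>0$, with probability at least $1-2e^{-t}$,
$$|\langle v,\xi^\tau(\beta)\rangle|\le6\sigma e^{-\tau^2/4\sigma^2}|v|_2\sqrt t+2\sigma^2|v|_\infty t/\tau.\tag{7}$$

*Proof.* (a) The function $t-\phi_\tau(t)$ is 1-Lipschitz and bounded by $\tau$. It suffices to show the same for $m_\tau$. The bound $|m_\tau|\le\tau$ follows from $\mathbb E(Y-\theta)=0$.

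The function $m_\tau$ is continuous and piecewise polynomial. Outside a finite set, differentiating the binomial likelihood gives
$$m_\tau'(\theta)=\frac{n}{1-\theta^2}\,\mathbb E[(Y-\theta)\phi_\tau(Y-\theta)]-\Pr(|Y-\theta|>\tau).$$
Both terms lie in $[0,1]$, because $0\le t\phi_\tau(t)\le t^2$. Thus $|m'_\tau|\le1$.

(b) Put $w=\sigma^2/\tau\le\sigma$ and $\alpha=e^{-\tau^2/2\sigma^2}$. Hoeffding's inequality gives $\Pr(|\phi_\tau(z_P)|>y)\le2\alpha e^{-y/w}$. Hence, for integers $j\ge2$,
$$\mathbb E|\xi^\tau_P(\beta)|^j\le2^{j+1}\alpha\, j!\,w^j=\tfrac{j!}2(16\alpha w^2)(2w)^{j-2}.$$
Bernstein's inequality under this moment condition gives the deviation bound $\sqrt{32\alpha w^2|v|_2^2t}+2w|v|_\infty t$. This implies (7). ∎

Put $t_{D,j}=40\cdot4^jL\ell_D$. Call the coefficient vector $\theta$ of a density matrix *feasible* if it satisfies the following conditions.

- **(F1)** $|N-\theta|_\infty\le5\lambda$ and $\|W(N-\theta)\|_\infty\le5\lambda d$.
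- **(F2)** $|\langle v,N-\theta\rangle|\le\sigma\sqrt{2Dt_{D,j}}$ for all $D$, all $j\le2b$ and all $v\in V_{D,j}$.
- **(F3)** For the same $D,j,v$ and all $\tau\in\{\sigma,2\sigma,4\sigma,\dots,d\sigma\}$, inequality (7) holds with $\theta$ in place of $\beta$ and $t=t_{D,j}$.

**Definition.** Let $\hat\beta$ minimize $\sum_P|\theta_P|^q$ over feasible $\theta$. If no vector is feasible, let $\hat\beta=N$. Set $\hat\rho=(I+W(\hat\beta))/d$.

A minimizer exists by compactness and lower semicontinuity.

## 5. Upper bounds

Put $\Delta=\hat\beta-\beta$. The normalized loss is $\delta_s=\|W(\Delta)\|_{(s)}$.

Let $\Omega$ be the event that $\beta$ is feasible. Hoeffding's inequality, (3), Lemmas 5 and 6, and a union bound give
$$\Pr(\Omega^c)\le2d^{-10.5}+2d^{-11.5}+Cb^3d^{-40}\lesssim d^{-10}.$$
We always have $\delta_s\le|\Delta|_1\le5d^2\lambda+|z|_1$, so $(\mathbb E\delta_s^4)^{1/4}\lesssim d^2\lambda$. By Cauchy–Schwarz, $\mathbb E[\delta_s^21_{\Omega^c}]\lesssim\lambda^2$. This is within every upper bound claimed, so **from now on we work on $\Omega$**.

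On $\Omega$ we have $\sum_P|\Delta_P|^q\le2R$ and $|\Delta|_\infty\le10\lambda$. Therefore, for every $t>0$,
$$\sum_P\min(|\Delta_P|,t)\le2Rt^{1-q},\qquad|\Delta|_1\le20\lambda k.\tag{8}$$

Let $\mu(D)=\sup_{x\in\mathcal X_D}|\langle x,\Delta\rangle|$. By (6), the $r$-th largest eigenvalue of each of $\pm W(\Delta)$ is at most $\mu(d/r)$. Grouping the eigenvalues into dyadic blocks gives
$$\delta_s^s\le2\sum_D\mu(D)^s/D.\tag{9}$$

Fix $D$ and put $G=\lambda\sqrt{\ell_D}$. For $\eta=2^{-j}$ with $1\le j\le2b$, let $\mathcal E(\eta)=\max_{v\in V_{D,j}}|\langle v,\Delta\rangle|$. Lemma 5 gives
$$\mu(D)\le10\lambda+\sum_\eta\mathcal E(\eta).$$
We have three bounds on each term:
$$\mathcal E(\eta)\lesssim G\sqrt D/\eta,\tag{10}$$
$$\mathcal E(\eta)\le2\eta|\Delta|_1,\tag{11}$$
$$\mathcal E(\eta)\lesssim\frac{G\sqrt D}{\eta}e^{-\tau^2/4\sigma^2}+\frac{G^2}{\eta\tau}+\eta R\tau^{1-q}\qquad(\tau\ge\sigma).\tag{12}$$

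Bound (10) is (F2) applied to $\beta$ and $\hat\beta$. Bound (11) is Hölder's inequality. For $\tau$ in the grid, (12) follows from (F3), Lemma 6(a) and (8). For other $\tau\le d\sigma$, round up to the grid. For $\tau>d\sigma\ge\lambda$, use (11) and (8).

### 5.1 The basic estimate

For $\alpha,\gamma\ge0$, the sum of $\min(\alpha/\eta,\gamma\eta)$ over dyadic $\eta$ is $O(\sqrt{\alpha\gamma})$. So (10) and (11) give
$$\mu(D)\lesssim\lambda+\sqrt{\lambda|\Delta|_1}\,(D\ell_D)^{1/4}.\tag{13}$$
For $s<4$, the series $\sum_D(D\ell_D)^{s/4}/D$ converges. By (8) and (9), $\delta_s\lesssim\lambda\sqrt k$. This is the upper bound in Theorem 1(1).

For $s=4$, use $\sum_D\ell_D\lesssim L^2$. Together with (F1), we get
$$\delta_4\lesssim\lambda+\sqrt{L\lambda|\Delta|_1},\qquad\delta_\infty\le\min\{|\Delta|_1,\ d^{1/4}\delta_4,\ 10\lambda d\}.\tag{14}$$
Hence $\delta_4\lesssim L\sigma\sqrt k$ and $\delta_\infty\lesssim L\sigma\sqrt k\,\Gamma$. Now $\delta_s\le\delta_4$ for $s\le4$, and $\delta_s\le\delta_4^{4/s}\delta_\infty^{1-4/s}$ for $s\ge4$. This proves the upper bound in Theorem 2.

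The upper bound in Theorem 1(4) follows from (8).

### 5.2 The exact logarithms for $s\ge4$

Put $A=\sigma k_0$ and $u_D=G\sqrt D/A=\sqrt{LD\ell_D}/k_0$. Let $\psi(u)=\sqrt u$ for $u\le1$, and $\psi(u)=\sqrt{\log(eu)}$ for $u\ge1$.

**Lemma 7.** $\ \mu(D)\lesssim A\,\psi(u_D)+\lambda\sqrt k\,\ell_D^{3/2}\min(D,L)^{q/4}$.

*Proof.* Write $u=u_D$, and define
$$T(\eta)=A\min\Big\{u/\eta,\ \eta\sqrt{\log(e+u/\eta^2)}\Big\},\qquad\tau_1=2\sigma\sqrt{\log(e+u/\eta^2)}.$$
Then $\sum_\eta T(\eta)\lesssim A\psi(u)$. To see this, split the sum at $\eta=\sqrt u$ if $u\le1$, and use the second entry of the minimum if $u>1$.

For $\tau\ge\tau_1$, the first term of (12) is at most $A\eta$. Also
$$\eta R\tau_1^{1-q}\le\eta k_0\tau_1=2A\eta\sqrt{\log(e+u/\eta^2)}.$$

Define
$$w=\min(D,L),\quad\tau_0=\lambda/\sqrt w,\quad\kappa=R\tau_0^{-q}=kw^{q/2},\quad B=G\sqrt\kappa,\quad\eta_*=\frac{G}{\tau_0\sqrt\kappa}.$$
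We split the levels $\eta$ into three ranges.

*Range $\eta\le\eta_*/\sqrt w$.* By (11) and (8), these levels contribute at most $C\lambda k\eta_*/\sqrt w=CGk/\sqrt\kappa\le CB$.

*Range $\eta_*/\sqrt w<\eta\le\eta_*$.* There are $O(\ell_D)$ such levels. Put $\tau_2=G/(\eta\sqrt\kappa)\ge\tau_0$. Then $G^2/(\eta\tau_2)=B$ and $\eta R\tau_2^{1-q}\le\eta\kappa\tau_2=B$. Using (12) with $\tau=\max(\tau_1,\tau_2)$, together with (10), gives $\mathcal E(\eta)\lesssim T(\eta)+B$.

*Range $\eta>\eta_*$.* If $D\le L$, then by (10) these levels contribute at most $CG\sqrt D/\eta_*=C\lambda\sqrt\kappa\le CB$. If $D>L$, then $\tau_0=\sigma$ and $\kappa=k_0$, so $G^2/(\eta\tau_1)\le G^2/(\eta\sigma)\le A\eta$. In this case (12) with $\tau=\tau_1$, together with (10), gives $\mathcal E(\eta)\lesssim T(\eta)$.

Summing the three ranges gives $\mu(D)\lesssim A\psi(u)+B\ell_D$, as claimed. ∎

We insert Lemma 7 into (9) and treat its two terms separately.

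**First term.** We have $1/D=L\ell_D/(k_0u_D)^2$. Since $D\le(k_0u_D)^2$, we also have $\ell_D\le2\ell(1+\log_+u_D)$. Hence
$$\sum_D\frac{A^s\psi(u_D)^s}{D}\le2\Psi_s^s\sum_D(1+\log_+u_D)\frac{\psi(u_D)^s}{u_D^2}.$$
Consecutive values of $u_D$ have ratio at least $\sqrt2$. So the terms with $u_D>1$ sum to $O(1)$. The terms with $u_D\le1$ equal $u_D^{s/2-2}$, and they sum to $O(1)$ if $s>4$. If $s=4$, they sum to $O(\ell)$, because $u_D\le1$ forces $D\le k_0^2$.

The first term therefore contributes $O(\Psi_s)$ to $\delta_s$ if $s>4$, and $O(\ell^{1/4}\Psi_4)$ if $s=4$.

**Second term.** If $qs<4$, which includes the case $s=4$, the series converges and the contribution is $O(\lambda\sqrt k)$.

If $qs\ge4$, splitting the series at $D=L$ bounds the contribution by $C\lambda\sqrt k\,L^{q/4-1/s}\log^2(eL)$. Compare this with the identity
$$\Psi_s=\lambda\sqrt k\;L^{q/4-1/s}\,(k_0/L)^{1/2-2/s}\,\ell^{1/s}.\tag{15}$$
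Here $q>0$, $s>4$ and $k\ge L$, so $k_0/L\ge L^{q/2}$. The contribution is therefore $O(\Psi_s)$.

This proves the upper bounds in Theorem 1(2) and 1(3).

## 6. Lower bounds

Assume (S) throughout this section. It is equivalent to $k\lambda^2L\le1/C_0$.

### 6.1 The nuclear norm

**Lemma 8.** For all $s\ge1$, $\ \mathfrak r_s\ge\mathfrak r_1\gtrsim\sigma\sqrt{k\log(ed^2/k)}$.

*Proof.* Let $m=\min(\lfloor k\rfloor,\lfloor p/256\rfloor)\asymp k$ and $J=\lfloor p/m\rfloor\ge256$. Take $m$ disjoint blocks of $J$ Pauli matrices. A word in $[J]^m$ specifies a support with one element in each block.

A Hamming ball of radius $m/2$ contains at most $2^mJ^{m/2}$ words. So there are $M\ge J^{m/4}\ge4$ words at pairwise distance more than $m/2$.

Put $a^2=(\log J)/(100n)\le\lambda^2/50$. On each chosen support, give $\beta$ independent uniform entries $\pm a$. Expanding the fourth power gives $\mathbb E\|W(\beta)\|_{(4)}^4\le3m^2a^4$. By Markov's inequality and (3), we can fix signs for which
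$$\|W(\beta)\|_{(4)}\le2a\sqrt m,\qquad\|W(\beta)\|_\infty\le a\sqrt{2m\log(8d)}\le1.$$
Since also $ma^q\le R$, this gives $M$ states in $\Theta$.

For two of these states, $H=W(\beta-\beta')$ satisfies $\|H\|_{(2)}\ge a\sqrt m$ and $\|H\|_{(4)}\le4a\sqrt m$. By (2), $\|H\|_{(1)}\ge a\sqrt m/16$.

By (5), each data law is within KL divergence $nma^2\le(\log M)/25$ of the law for $\beta=0$. Fano's inequality gives $\mathfrak r_1\gtrsim a\sqrt m$. ∎

This completes Theorem 1(1). It also gives the lower bound in Theorem 2 when $s\le4$ or when $k$ is bounded.

### 6.2 Hiding a projector in a sparse state

**Lemma 9.** Let $c_1=1/400$. Let $\Pi_1,\dots,\Pi_M$ be projectors of rank $r=d/D$ with $\operatorname{tr}(\Pi_i\Pi_j)\le3r/4$ for $i\ne j$. Put $x^i=x(\Pi_i)$, and suppose that
$$M\ge16,\qquad\log M\le k_0,\qquad\max_i|x^i|_1\sqrt{(\log M)/D}\le c_1k_0.$$
Then $\mathfrak r_s\gtrsim\sigma\sqrt{D\log M}\,D^{-1/s}$ for all $1\le s\le\infty$, with an absolute constant.

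*Proof.* Put $h=\frac\sigma4\sqrt{D\log M}$ and $a=\sigma/100$. Note that $h/D\le\sigma\sqrt{k_0}/4\le1/2$.

Draw $i$ uniformly and let $y=hx^i/D$. Given $i$, draw the coordinates of $\beta$ independently as follows.

- If $|y_P|\ge a$, set $\beta_P=y_P$.
- Otherwise set $\beta_P=a\operatorname{sign}(y_P)$ with probability $|y_P|/a$, and $\beta_P=0$ with the remaining probability.

Given $i$, the mean of $\beta$ is $y$. Since $\beta\in[-1,1]^{\mathcal P}$, the data law is defined even when $\beta$ does not give a state.

*Information.* By (5) and $\mathrm{KL}\le\chi^2$, the law of the data given $i$ is within KL divergence $2n|y|_2^2\le(\log M)/8$ of the law for $\beta=0$. By Fano's inequality, no test recovers $i$ with probability above $3/8$.

*Three likely events.* Each of the following fails with probability at most $1/16$.

(i) $\sum_P|\beta_P|^q\le R$. Indeed $|y|_1\le c_1\sigma k_0/4$, so the sum has expectation at most $a^{q-1}|y|_1\le25c_1R=R/16$.

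(ii) $\|W(\beta-y)\|_\infty\le1/2$. This follows from (4), because $a\le1/(\sqrt{C_0}L)$ and the total variance is at most $a|y|_1\le\sigma^2k_0\le1/(C_0L)$.

(iii) $|\langle x^j,\beta-y\rangle|\le h/16$ for all $j$. By Hoeffding's inequality, the failure probability is at most $2M\exp(-2(h/16)^2/(a^2D))\le2M^{-3}$.

By (6), $I+W(y)=(1-h/D)I+h\Pi_i\succeq I/2$. So (i) and (ii) imply that $\beta$ defines a state in $\Theta$.

*Decoding.* For $j\ne i$ we have $\langle x^i-x^j,y\rangle=h(1-\operatorname{tr}(\Pi_i\Pi_j)/r)\ge h/4$. Under (iii), it follows that $\langle x^i-x^j,\beta\rangle\ge h/8$.

Hölder's inequality gives $|\operatorname{tr}(\Pi_jH)|/r\le D^{1/s}\|H\|_{(s)}$ for every $H$. Therefore, if (iii) holds and an estimator $\hat\rho$ has normalized loss below $hD^{-1/s}/16$, then maximizing $\operatorname{tr}(\Pi_j\hat\rho)$ over $j$ recovers $i$.

Hence, with probability at least $13/16-3/8$, the state lies in $\Theta$ and the loss is at least $hD^{-1/s}/16$. ∎

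### 6.3 The lower bounds in Theorem 1(2) and 1(3)

By Lemma 8, it remains to prove $\mathfrak r_s\gtrsim\Psi_s$. Let $C_1=2e/c_1^2$.

**Case $k_0<C_1L\ell$.** Here $\ell\lesssim\log(eL)$. If $qs<4$, then (15) gives $\Psi_s\lesssim\lambda\sqrt k$, and Lemma 8 suffices. If $qs\ge4$, then $k_0\ge L^{1+q/2}$, so this case does not occur for large $d$.

**Case $k_0\ge C_1L\ell$.** Let $D=2^t$ be the largest power of two not exceeding $c_1^2k_0^2/(L\ell)$. Then $ek_0\le D\le k^2\le d$.

Consider the graphs on $\{1,\dots,b\}$ in which every edge meets $\{1,\dots,t\}$. Their number is at least $2^{t(b-1)/2}\ge e^{L\ell/2}$. Write $X_i,Z_i$ for the single-qubit Pauli matrices on qubit $i$. For each such graph, the matrices $X_i\prod_{j\sim i}Z_j$ with $i\le t$ commute and are independent. They generate a group of order $D$. The average of this group is a projector $\Pi$ of rank $r=d/D$, with $|x(\Pi)|_1=D-1$.

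Distinct graphs give distinct groups modulo signs. Two distinct groups of order $D$ share at most $D/2$ elements. By orthogonality of the Pauli matrices, $\operatorname{tr}(\Pi\Pi')\le r/2$.

Take $M=\lfloor e^{L\ell/2}\rfloor$ of these projectors. Then $\log M\le k_0$ and $\sqrt{D\log M}\le c_1k_0$, so Lemma 9 applies. Since $D\log M\asymp k_0^2$, it gives
$$\mathfrak r_s\gtrsim\sigma k_0\,(L\ell/k_0^2)^{1/s}=\Psi_s.\qquad∎$$

### 6.4 The lower bound in Theorem 2 for $s>4$

We first need a standard packing. There is an absolute constant $c_2\in(0,1]$ such that, for large $g$ and $1\le r\le g/2$, the space $\mathbb C^g$ has at least $e^{c_2gr}$ rank-$r$ projectors with pairwise overlaps $\operatorname{tr}(\Pi\Pi')\le3r/4$.

This follows from concentration of Haar measure [14, Theorem 5.17]. If $F$ is $\Lambda$-Lipschitz on $U(g)$ in the Frobenius norm, then $\Pr(F\ge\mathbb EF+t)\le e^{-cgt^2/\Lambda^2}$. The function $F(U)=\operatorname{tr}(U\Pi U^*\Pi')$ is $2\sqrt r$-Lipschitz and has mean $r^2/g\le r/2$. So $\Pr(F>3r/4)\le e^{-c_2gr}$, and any maximal family has the claimed size. Fix a large power of two $g_0$ with $e^{c_2g_0}\ge16$.

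Let $f,g,r$ be powers of two with $g\ge g_0$, $r\le g/2$ and $fg\le d$. Take $M=\lfloor e^{c_2gr}\rfloor$ projectors $\Pi_i'$ from the packing, and set
$$\Pi_i=I_{d/(fg)}\otimes|0\rangle\langle0|_f\otimes\Pi_i',$$
where the middle factor acts on $\mathbb C^f$. Then $D=fg/r$.

The vector $x(\Pi_i)$ has at most $fg^2$ nonzero entries, so $|x(\Pi_i)|_1\le\sqrt{fg^2D}$. Also $\log M\le gr\le\sqrt{fg^3r}$. Hence Lemma 9 applies whenever $fg^3r\le(c_1k)^2$, and it gives
$$\mathfrak r_s\gtrsim\sigma\sqrt{fg^2}\,\big(r/(fg)\big)^{1/s}.$$

Bounded $k$ is covered by Lemma 8, so assume $(c_1k)^2\ge g_0^3$. Let $K$ be the largest power of two not exceeding $(c_1k)^2$. Choose the parameters as follows.

| Range | Choice | Resulting bound, up to constants |
|---|---|---|
| $K\le g_0^2d$ | $f=K/g_0^3,\ g=g_0,\ r=1$ | $\sigma\sqrt k\,(\sqrt k)^{1-4/s}$ |
| $g_0^2d<K\le d^3$ | $g$ the largest power of two $\le\sqrt{K/d}$, $\ f=d/g,\ r=1$ | $\sigma\sqrt k\,(d^{1/4})^{1-4/s}$ |
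| $K>d^3$ | $f=1,\ g=d,\ r=K/d^3$ | $\sigma\sqrt k\,(d/\sqrt k)^{1-4/s}$ |

Every row satisfies $fg\le d$ and $fg^3r\le K$. In the last row, $r\le c_1^2d\le g/2$. Each bound is at least $\sigma\sqrt k\,\Gamma^{1-4/s}$, which proves Theorem 2. ∎

### 6.5 The lower bound in Theorem 1(4)

This is the mixture argument of [1], with positivity verified. By Lemma 8 we may assume that $k$ exceeds a large constant.

Let $a=\sqrt\varepsilon\,\lambda$ and $\pi=k/(2(d-1))$. On each of the $d-1$ diagonal matrices in $\mathcal P$, independently set $\beta_P=a$ with probability $\pi$. All other coefficients are zero. By (5), the $\chi^2$-divergence of the resulting data law from the law for $\beta=0$ is at most
$$\exp\big((d-1)\pi^2d^\varepsilon\big)-1\le\exp(d^{-\varepsilon})-1=o(1).$$

With probability at least $0.9$, the support size lies in $[k/4,k]$. On that event the sparsity constraint holds, and $ak/4\le\|W(\beta)\|_\infty\le ak$.

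If $k<L$, positivity follows from $ak\le\sqrt{k\lambda^2L}\le1$. If $k\ge L$, then $a\le1/(\sqrt{C_0}L)$, and the total variance is at most $1/(C_0L)$. Since $\mathbb EW(\beta)\succeq-a\pi I\succeq-I/2$, inequality (4) gives positivity with probability at least $0.9$.

An estimator with risk below a small constant times $ak$ would therefore distinguish this mixture from $\beta=0$ with constant advantage. That contradicts the $\chi^2$ bound. This completes Theorem 1. ∎

## 7. Proof of Theorem 3

In this section, $\lessapprox$ hides absolute constants and powers of $L$.

**Upper bound.** On $\Omega$ both $\rho$ and $\hat\rho$ are states, so $\delta_1\le2$. Since $q=0$, we have $|\Delta|_1\le\sqrt{2k}\,\delta_2$. By (2) and (14),
$$\delta_2^3\le2\delta_4^2\lesssim\lambda^2+L\lambda\sqrt k\,\delta_2\lessapprox1+\nu\delta_2.$$
Since $\nu\ge1$, it follows that $\delta_2\lessapprox\nu^{1/2}$ and $\delta_4\lessapprox\nu^{3/4}$. Then (14) gives
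$$\delta_\infty\lessapprox\min\{\sqrt{k\nu},\,d^{1/4}\nu^{3/4}\}=\nu\min\{(k/\nu)^{1/2},(d/\nu)^{1/4}\}.$$
Interpolating between $s=1$, $4$ and $\infty$ gives the upper bound.

**Lower bound.** Let $h$ be the power of two in $[\sqrt{C_0}\,\nu L,\ 2\sqrt{C_0}\,\nu L)$.

Suppose first that $k<2h$. Since $\nu\le\sqrt k$, we get $k\lesssim L^2$, so the claimed rate is $\lessapprox1$. Testing $\beta=0$ against a single coefficient $\sigma/2$ gives $\mathfrak r_s\gtrsim\sigma\ge k^{-1/2}\gtrsim1/L$, which suffices.

Otherwise put $d'=d/h$, $k'=\lfloor k/h\rfloor-1\asymp k/h$ and $n'=nh$. Consider the states $\rho=|0\rangle\langle0|_h\otimes\rho'$, where $\rho'$ has dimension $d'$ and at most $k'$ nonzero non-identity coefficients. These states lie in $\Theta$, because $h(k'+1)\le k$.

Each coefficient of $\rho'$ is repeated $h$ times in $\rho$, and the other coefficients of $\rho$ do not depend on $\rho'$. By sufficiency, the experiment is the original one for $\rho'$ with sample size $n'$. Compressing an estimator to the block of $|0\rangle$ does not increase its Schatten error. Hence
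$$\mathfrak r_s(d,k,n)\ge h^{1-1/s}\,\mathfrak r_s(d',k',n').$$

The primed parameters satisfy (S). Also $1\le k'\le d'$, and $d'\gtrsim\sqrt d/L$ is large. Theorem 2 gives
$$\mathfrak r_s\gtrsim h^{1-1/s}\,\frac\nu h\,\min\{(k/h)^{1/2},(d/h)^{1/4}\}^{(1-4/s)_+}.$$
Since $h\asymp\nu L$, this is the claimed bound. ∎

## 8. Proof of Proposition 4

Let $K$ be the largest power of two not exceeding $k+1$, and let $\Pi=|0\rangle\langle0|_K\otimes I_{d/K}$. The state with $W(\beta)=\lambda(K\Pi-I)$ lies in $\Theta$. It has $K-1$ coefficients equal to $\lambda$, and the rest are zero.

Let $\tilde\beta$ be either thresholding estimator of [1]. Its threshold is at least $2\lambda$. Off the support, $\mathbb E\tilde\beta_P=0$ by symmetry. On the support, $\mathbb E\tilde\beta_P$ has a common value $m$, and
$$m\le\mathbb E\big[|N_P|1_{|N_P|\ge2\lambda}\big]\le2\,\mathbb E\big[|z_P|1_{|z_P|\ge\lambda}\big]\le2\sigma^2/\lambda\le\lambda/2.$$
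By Jensen's inequality,
$$\mathbb E\|W(\tilde\beta-\beta)\|_{(s)}\ge\tfrac\lambda2\|K\Pi-I\|_{(s)}\ge\tfrac\lambda2(K-1)K^{-1/s}\gtrsim\lambda k^{1-1/s}.\qquad∎$$
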